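\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem*{informal}{Theorem}
\newcommand{\Ex}{\mathbf{E}}
\newcommand{\KL}{\mathrm{KL}}

\begin{document}

\title{Signals as Quotas:\\ Relax-and-Round for Private Interdependent Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an auction with private interdependent valuations, each bidder's values depend on signals held by all bidders. The auctioneer knows neither the signals nor the functions that turn them into values. When these functions are submodular over signals, truthful constant-factor mechanisms are known for a single item and for identical items. Finding approximation guarantees in richer settings has been singled out as a major open problem. For unit-demand bidders and distinct items, no sublinear guarantee appears to be known.

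We give a truthful $O(\log^7(nm))$-approximation for $n$ unit-demand bidders and $m$ distinct items. The mechanism follows the relax-and-round approach. Its new ingredient is a relaxation in which a bidder may reserve more items the more her signal matters to the solution. Polylogarithmic guarantees for generalized assignment and for multi-unit auctions follow.

We also show that no such result holds for combinatorial auctions in general. If bidders may want bundles of three items, every truthful mechanism has approximation ratio $\Omega(\min\{n,m\}^{1/10})$, regardless of its running time.
\end{abstract}

\section{Introduction}

A firm that bids for drilling rights cares about the surveys of its competitors as much as about its own. The interdependent values model of Milgrom and Weber \cite{MW82} captures this. Every bidder holds a private signal, and every value is a function of all signals. Truthfulness and efficiency are in general incompatible in this model \cite{JM01}. Good approximations become possible when the functions are \emph{submodular over signals} (SOS) \cite{EFFGK19}.

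Most of this theory assumes that the auctioneer knows the functions. Eden, Goldner, and Zheng \cite{EGZ22} removed this assumption. Their model of \emph{private} interdependent valuations is by now well understood for a single item, where the best ratio is a constant \cite{EFGMM23,EFMM24}. Eden et al.~\cite{EFMM24} name approximation in settings beyond single-item auctions as a major open problem. Our goal is to address this problem for heterogeneous items. The basic case is that of unit-demand bidders, each of whom has a separate SOS function for every item.

What goes wrong with several items? A bidder must not influence her own prices. So they are computed in a \emph{shadow market}, from which she and her signal have been removed. Consider $K$ bidders whose common last choice is item $j$. Each of them has $K-1$ favorite items of her own, one for each colleague. Each favorite is taken by a stronger bidder, whose value is switched on by that colleague's signal. In the shadow market of any of the $K$ bidders, all her colleagues still have a favorite available, so $j$ is unsold and free. Her own favorites are gone. Thus all $K$ bidders demand $j$, and none of the shadow markets shows any competition for it.

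We overcome this problem with the approach that D\"utting, Kesselheim, and Tardos \cite{DKT15} developed for the Price of Anarchy. They do the strategic analysis on a relaxation, where the externalities of all bidders sum to a bounded multiple of the optimum. An oblivious rounding scheme then carries the guarantee over to the integral problem, bidder by bidder. We construct a relaxation with a bound of this kind for the externalities of \emph{signals}, and we use it to keep the $n$ shadow markets consistent with each other.

\subsection{Our Contributions}

\subsubsection{Main Result}

As in \cite{EGZ22,EFGMM23,EFMM24}, truthful means ex post incentive compatible and individually rational, in expectation over the mechanism's coins.

\begin{informal}[Main Theorem, informal]
There is a truthful $O(\log^7(nm))$-approximation to the optimal welfare for $n$ unit-demand bidders with private SOS valuations over $m$ items.
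\end{informal}

The theorem needs no prior, no single-crossing condition, and no separability. Signals may be multi-dimensional. The only earlier guarantee we know for this setting is $O(\min\{n,m\})$, which one gets by serving a random bidder or by auctioning a random item.

The proof rests on a comparison within each pair of bidders. Start from the market without both $t$ and $k$, and suppose that adding $k$ moves the prices at least as far as adding $t$. The effect of adding $k$ can be computed without $t$'s report, and it bounds the distance between the prices that the two bidders face. So $t$'s shadow market can anticipate what $k$ buys, provided that it lets $k$ reserve extra items in proportion to her effect on prices. In every pair one bidder then accounts for the other, and this is enough to bound the demand for each item.

The extra reservations move the prices too, and they depend on signals themselves. We resolve this circularity within a single concave program, in which each bidder's quota grows with the share of the solution that is due to her signal.

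\subsubsection{Applications and Limits}

\paragraph{One Resource per Bidder.}
At the cost of one more logarithmic factor, the main theorem extends to the generalized assignment problem and to multi-unit auctions with arbitrary monotone valuations.

\paragraph{Small Bundles.}
The results of \cite{DKT15} cover bidders who want bundles of any constant size, and one might expect the same here. This is false. With bundles of three items, every truthful mechanism loses a factor of $\Omega(\min\{n,m\}^{1/10})$. So polylogarithmic guarantees exist for matching markets, and do not exist for combinatorial auctions with even small complementarities. We do not determine whether the ratio for unit-demand bidders can be made constant.

\subsection{Related Work}

The closest work is on private SOS valuations. Eden, Goldner, and Zheng \cite{EGZ22} give an $O(\log^2 n)$-approximation for a single item. Eden et al.~\cite{EFGMM23} obtain a constant, also for identical items and unit-demand bidders. Eden et al.~\cite{EFMM24} improve the single-item ratio to $5$, and treat matroid constraints for the different class of $d$-critical valuations. In all of these settings a bidder has one value for being served, so her demand cannot move from one item to another. We take the use of shadow values from this line of work. Solving one optimization problem per bidder on the logarithms of the values is an idea from the eating mechanism of \cite{EFMM24}.

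For publicly known functions, Eden et al.~\cite{EFFGK19} give a $4$-approximation for combinatorial auctions with separable SOS valuations. For a single item, Feldman \cite{Feldman26} shows that the optimal universally truthful ratio is $3$. These mechanisms evaluate a bidder on a subset of the signals. This step is not available to us, because a bidder with a private function can claim that her value does not depend on the omitted signals.

Lavi and Swamy \cite{LS05} obtain truthful mechanisms by rounding a fractional VCG outcome with exact marginals. We round in the same way, but interdependence rules out VCG on the relaxation. Our menus discourage demand by withholding a fraction of an item, as does the partial allocation mechanism of Cole, Gkatzelis, and Goel \cite{CGG13}. We divide a value among the signals by incremental shares, which are standard in submodular cost sharing \cite{MS01}.

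\section{Preliminaries}

\paragraph{Interdependent Values Basics.}
There are bidders $N=[n]$ and items $M=[m]$. Bidder $k$ holds a signal $s_k$ from a partially ordered set with least element $0$. Her value for a bundle $S$ is $v_k(S,s)\ge 0$, where $s=(s_1,\dots,s_n)$. Both $s_k$ and $v_k$ are private. A function $g$ of the signals is \emph{SOS} if it is nondecreasing and, for all $t$ and $s'_t\ge s_t$, the difference $g(s'_t,s_{-t})-g(s_t,s_{-t})$ is nonincreasing in $s_{-t}$.

A \emph{unit-demand} bidder has $v_k(S,s)=\max_{j\in S}v_{kj}(s)$, where each $v_{kj}$ is SOS. For a fixed profile $s$ and a set $A\subseteq N$, we write $v_{kj}(A)$ for the value when all signals outside $A$ are replaced by $0$. We only use that this set function is nonnegative, monotone, and submodular. We write $A-t$ for $A\setminus\{t\}$, $u^+$ for $\max\{u,0\}$, and $\|\cdot\|$ for the Euclidean norm.

\paragraph{Mechanism Design Basics.}
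Each bidder reports a signal and a valuation from the class under consideration. The mechanism returns a random allocation and payments. Utilities are quasi-linear, and values are evaluated at the true signals. The mechanism is \emph{truthful} if, whenever the others report truthfully, a truthful report maximizes a bidder's expected utility and makes it nonnegative. It is a \emph{$\rho$-approximation} if its expected welfare on every truthful profile is at least $OPT/\rho$, where $OPT$ is the optimal welfare.

\paragraph{Oblivious Rounding.}
A \emph{fractional matching} is a matrix $x\in\mathbb{R}_{\ge0}^{N\times M}$ whose row and column sums are at most $1$. By the Birkhoff--von Neumann theorem, $x$ is the expectation of a random matching. This rounding is oblivious in the sense of \cite{DKT15}: it looks only at $x$, and it preserves each bidder's expected value for every valuation. Together with the standard connection between convexity and incentives \cite{Rochet87}, this reduces our task to the fractional level. Let $w_k=(v_{kj}(N))_{j\in M}$ be $k$'s value vector according to the reports.

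\begin{lemma}\label{lem:round}
For each $k$, let $U_k\colon\mathbb{R}_{\ge0}^M\to\mathbb{R}$ be a nondecreasing convex function that depends only on the reports of the other bidders. Let $x_k\ge0$ be a subgradient of $U_k$ at $w_k$. If $x$ is a fractional matching for all reports, then rounding $x$ and charging $x_k\cdot w_k-U_k(w_k)+U_k(0)$ is truthful. The payments are nonnegative, and the expected welfare is $\sum_k x_k\cdot w_k$.
\end{lemma}
\begin{proof}
Suppose $k$'s true vector is $w$ and her report leads to $w_k$ and $x_k$. Her expected utility is $x_k\cdot(w-w_k)+U_k(w_k)-U_k(0)\le U_k(w)-U_k(0)$. The right-hand side is nonnegative, and a truthful report attains it. The same inequality for $w=0$ shows that payments are nonnegative.
\end{proof}

\section{A Relaxation with Bounded Externalities}\label{sec:relax}

In this section we define the shadow markets and bound the effect of one bidder on their prices. Fix the reports, and let
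\[
L=10+\lceil\log_2(nm)\rceil,\qquad C=128L^5,\qquad \varepsilon=me^{-L},\qquad V=\max_{k,j}v_{kj}(N).
\]
Note that $n\varepsilon\le e^{-10}$. The relaxation depends on a \emph{scale} $\tau>0$, which we suppress in the notation. It works with the logarithmic values
\[
f_{kj}(A)=\ln\bigl(1+v_{kj}(A)/\tau\bigr).
\]
Each $f_{kj}$ is a nondecreasing concave function of a monotone submodular function, and so it is monotone and submodular. We call $\tau$ \emph{admissible} if $V\le512n\tau$. In this case $0\le f_{kj}\le L$. The definitions below make sense for every $\tau$. The statements in this section assume that $\tau$ is admissible.

For $i\in A$, the \emph{share} of signal $i$ in $f_{kj}(A)$ is
\[
\varphi^A_{kj}(i)=f_{kj}(A\cap[i])-f_{kj}(A\cap[i-1]).
\]
The market on $A$ chooses \emph{reservations} $y\in[0,1]^{A\times M}$. For $i\in A$ define
\[
Y_i(y)=\sum_{j}y_{ij},\qquad \pi^A_i(y)=\sum_{k\in A}\sum_j\varphi^A_{kj}(i)\,y_{kj},\qquad q^A_i(y)=1+\frac{\pi^A_i(y)}{L^3}.
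\]
These are the amount that $i$ reserves, the part of the solution that is due to her signal, and her \emph{quota}. With $h(u)=u-u\ln u$ and $h(0)=0$, the market maximizes
\[
\Phi_A(y)=\sum_{k\in A}\sum_j\Bigl[\bigl(f_{kj}(A)-2\bigr)y_{kj}+\frac{h(y_{kj})}{L}\Bigr]-\frac1{2C}\sum_j\Bigl(\sum_{k\in A}y_{kj}\Bigr)^2-L\sum_{k\in A}\bigl(Y_k(y)-q^A_k(y)\bigr)^+ .
\]
We call the last term the \emph{penalty}. The function $\Phi_A$ is continuous and strictly concave, so it has a unique maximizer $y^A$. The \emph{prices} of the market are
\[
\lambda^A_j=\frac1C\sum_{k\in A}y^A_{kj}.
\]
They depend only on the reports of the bidders in $A$.

\begin{theorem}\label{thm:stable}
Let $A\subseteq N$ and $y=y^A$. For every $t\in A$,
\begin{equation}\label{eq:stable}
L^2\|\lambda^A-\lambda^{A-t}\|^2\le\frac1{32}\Bigl(\frac{\pi^A_t(y)}{L^3}+Y_t(y)+\varepsilon\Bigr).
\end{equation}
Consequently,
\begin{equation}\label{eq:sum}
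\sum_{t\in A}L^2\|\lambda^A-\lambda^{A-t}\|^2\le\frac1{16}\sum_{t\in A}Y_t(y)+1.
\end{equation}
\end{theorem}

Inequality \eqref{eq:sum} is our counterpart of the bound on the sum of externalities in \cite{DKT15}, and it will give the welfare guarantee. Inequality \eqref{eq:stable} says that a bidder's quota covers her effect on prices, and it will give feasibility. The proof uses two auxiliary lemmas.

\begin{lemma}\label{lem:shares}
Let $t\in A$, and drop the indices $k,j$. Then
\begin{enumerate}
\item[(a)] $\varphi^A(i)\ge0$ for all $i\in A$, and $\sum_{i\in A}\varphi^A(i)\le L$;
\item[(b)] $f(A)-f(A-t)\le\varphi^A(t)$;
\item[(c)] $\varphi^{A-t}(i)\ge\varphi^A(i)$ for all $i\in A-t$, and $\sum_{i\in A-t}\bigl(\varphi^{A-t}(i)-\varphi^A(i)\bigr)\le\varphi^A(t)$.
\end{enumerate}
In particular, $\sum_{i\in A}\pi^A_i(y)\le L\sum_{i\in A}Y_i(y)$ for all $y$.
\end{lemma}
\begin{proof}
The shares are nonnegative by monotonicity, and they sum to $f(A)-f(\emptyset)$. Part (b) and the first claim in (c) follow from submodularity. The sum in (c) equals $f(A-t)-f(A)+\varphi^A(t)$. The last statement follows from (a).
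\end{proof}

\begin{lemma}\label{lem:foc}
Let $y=y^A$. There are $\alpha_k\in[0,L]$ and $\beta_{kj}\in[0,1/L]$ such that
\begin{equation}\label{eq:foc}
y_{kj}=\min\Bigl\{1,\ \exp\Bigl(L\bigl(f_{kj}(A)-2-\lambda^A_j-\alpha_k+\beta_{kj}\bigr)\Bigr)\Bigr\}.
\end{equation}
Moreover, $Y_k(y)\le q^A_k(y)$ for all $k\in A$, with equality if $\alpha_k>0$.
\end{lemma}
\begin{proof}
We have $h'(u)=-\ln u$, which tends to infinity at $0$. So all entries of $y$ are positive. The optimality conditions provide subgradients $\alpha_k\in[0,L]$ of $u\mapsto Lu^+$ at $Y_k(y)-q^A_k(y)$ such that
\[
f_{kj}(A)-2-\frac{\ln y_{kj}}{L}-\lambda^A_j-\alpha_k+\beta_{kj}\ge0,\qquad\text{where }\beta_{kj}=\frac1{L^3}\sum_{i\in A}\alpha_i\varphi^A_{kj}(i),
\]
with equality if $y_{kj}<1$. This is \eqref{eq:foc}, and Lemma~\ref{lem:shares}(a) gives $0\le\beta_{kj}\le1/L$. If $Y_k(y)<q^A_k(y)$, then $\alpha_k=0$. If $Y_k(y)>q^A_k(y)$, then $\alpha_k=L$. But then \eqref{eq:foc} gives $y_{kj}\le e^{-L}$ for all $j$, so $Y_k(y)\le\varepsilon<1$, a contradiction.
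\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $B=A-t$ and $y'=y^B$. We extend $y'$ to $A$ by a zero row. Abbreviate $\pi=\pi^A_t(y)$ and $Y_t=Y_t(y)$. Let $\KL(u,u_0)=u\ln(u/u_0)-u+u_0\ge0$.

We first bound $\Phi_A(y)-\Phi_A(y')$ from below. Consider the function
\[
u\mapsto\Phi_A(u)+\frac1L\sum_{k,j}\KL(u_{kj},y_{kj})+\frac1{2C}\sum_j\Bigl(\sum_k(u_{kj}-y_{kj})\Bigr)^2 .
\]
It is concave, because the entropy terms and the quadratic terms cancel up to affine functions. The added terms and their gradients vanish at $y$, so $y$ maximizes this function too. Evaluating it at $y'$ gives
\begin{equation}\label{eq:lower}
\Phi_A(y)-\Phi_A(y')\ge\frac1L\sum_{k,j}\KL(y'_{kj},y_{kj})+\frac C2\|\lambda^A-\lambda^B\|^2 .
\end{equation}

Next we compare the two objectives at $y'$. When we pass from $B$ to $A$, the values $f_{kj}$ do not decrease, and $t$ incurs no penalty. By Lemma~\ref{lem:shares}(c), the other quotas fall by at most $\pi^A_t(y')/L^3$ in total. Hence
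\begin{equation}\label{eq:first}
\Phi_A(y')\ge\Phi_B(y')-\pi^A_t(y')/L^2 .
\end{equation}

Now let $\bar y$ be $y$ without row $t$. We pass from $\Phi_A(y)$ to $\Phi_B(\bar y)$ term by term. By Lemma~\ref{lem:shares}(b), lowering the values in the remaining rows costs at most $\pi$. Since $h(u)\le Lu+e^{-L}$ for all $u\ge0$, row $t$ contributes at most $(L-1)Y_t+\varepsilon$ to the first sum. The quadratic cost does not grow. The remaining shares do not decrease, so the quotas lose only what row $t$ contributed to them. This is at most $LY_t/L^3$ in total, so the penalty grows by at most $Y_t$. By the optimality of $y'$,
\begin{equation}\label{eq:second}
\Phi_B(y')\ge\Phi_B(\bar y)\ge\Phi_A(y)-\pi-LY_t-\varepsilon .
\end{equation}

It remains to bound $\pi^A_t(y')$. We have $u\le\KL(u,u_0)+(e-1)u_0$ for all $u\ge0$, with equality at $u=eu_0$. As every share is at most $L$,
\begin{equation}\label{eq:third}
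\frac{\pi^A_t(y')}{L^2}\le\frac1L\sum_{k,j}\KL(y'_{kj},y_{kj})+\frac{e-1}{L^2}\,\pi .
\end{equation}
When we combine \eqref{eq:lower}--\eqref{eq:third}, the $\KL$ terms cancel and we obtain
\[
64L^5\|\lambda^A-\lambda^B\|^2\le2\pi+LY_t+\varepsilon .
\]
This implies \eqref{eq:stable}. Summing over $t$ and using the last statement of Lemma~\ref{lem:shares} gives \eqref{eq:sum}.
\end{proof}

\section{Unit-Demand Auctions}\label{sec:unit}

\begin{theorem}[Main Result]\label{thm:main}
There is a truthful $O(\log^7(nm))$-approximation for unit-demand bidders with private SOS valuations.
\end{theorem}

We first define the menu of bidder $k$ at scale $\tau$. Write $\lambda^{-k}=\lambda^{N-k}$ for the prices in her shadow market. For $w\in\mathbb{R}^M_{\ge0}$ let
\[
r_j(w)=e^{-2-\lambda^{-k}_j}\Bigl(1+\frac{w_j}\tau\Bigr),\qquad G(w)=\Bigl(1+\sum_jr_j(w)^{L+1}\Bigr)^{1/(L+1)},\qquad U^\tau_k(w)=e^2\tau\,G(w).
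\]
The function $U^\tau_k$ is nondecreasing. It is convex because $G$ is a norm of an affine map. Informally, the bidder may pay about $\tau$ for a ticket that wins an item $j$ of her choice with probability $e^{-\lambda^{-k}_j}$, and the norm smooths her choice. At $w=w_k$ we write
\[
r_{kj}=\exp\bigl(f_{kj}(N)-2-\lambda^{-k}_j\bigr),\qquad G_k=G(w_k),\qquad z_{kj}=(r_{kj}/G_k)^L,\qquad Z_k=\sum_jr_{kj}^L .
\]
The gradient of $U^\tau_k$ at $w_k$ is then given by $x^\tau_{kj}=e^{-\lambda^{-k}_j}z_{kj}$.

The mechanism combines the menus of several scales with one posted price. Let $V_k$ be the maximum of $v_{ij}(N-k)$ over $i\ne k$ and $j\in M$, or $0$ if $n=1$. Let $T_k$ be the set of integer powers of two in $[V_k/(256n),V_k]$. Note that $|T_k|\le L$. With $\Gamma=2^{19}L^7$, we apply Lemma~\ref{lem:round} to
\[
U_k(w)=\frac14\Bigl(\max_jw_j-2V_k\Bigr)^++\frac1\Gamma\sum_{\tau\in T_k}U^\tau_k(w),\qquad x_k=\frac14x^0_k+\frac1\Gamma\sum_{\tau\in T_k}x^\tau_k .
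\]
Here $x^0_k$ is the unit vector of a favorite item if $\max_jw_{kj}>2V_k$, and it is zero otherwise. The function $U_k$ does not depend on $k$'s report. In total, the mechanism makes $O(n^3m)$ value queries and solves $O(n\log n)$ concave programs with at most $nm$ variables each.

Theorem~\ref{thm:main} follows from two lemmas about a single scale. The first bounds the demand for an item.

\begin{lemma}\label{lem:load}
If $\tau$ is admissible, then $\sum_{k\in N}x^\tau_{kj}\le2^{17}L^6$ for every item $j$.
\end{lemma}

The second bounds the welfare. Call bidder $k$ \emph{regular} if $V_k\ge V/2$, and \emph{exceptional} otherwise. There are at most two exceptional bidders. Indeed, let $V=v_{k^*j^*}(N)$. By submodularity, $\sum_t(V-v_{k^*j^*}(N-t))\le V$. A bidder $t\ne k^*$ is exceptional only if her term exceeds $V/2$, and at most one term does.

\begin{lemma}\label{lem:welfare}
Let $\tau$ be admissible. Suppose there is a matching of $\nu\ge1$ regular bidders in which every pair has $w_{kj}\ge64\tau$. Then $\sum_{k\text{ regular}}x^\tau_k\cdot w_k\ge\tau\nu/5$.
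\end{lemma}

Both proofs use the following properties of the menus.

\begin{lemma}\label{lem:menu}
For every scale $\tau$ and every bidder $k$ the following hold.
\begin{enumerate}
\item[(a)] $z_{kj}\le1$ for all $j$, and $\sum_jz_{kj}\le2$. Moreover, $G_k^L\ge\max\{1,Z_k/2\}$.
\item[(b)] $x^\tau_k\cdot w_k\ge\tau\bigl(\tfrac12\min\{1,Z_k\}-\varepsilon\bigr)$.
\item[(c)] If $\tau$ is admissible, $k\in A$, and $\alpha_k$ is given by Lemma~\ref{lem:foc} for $A$, then
\[
Z_k\ge\tfrac16e^{L\alpha_k}\bigl(Y_k(y^A)-L^2\|\lambda^{-k}-\lambda^A\|^2\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $\sum_jz_{kj}^{(L+1)/L}\le1$. So $z_{kj}\le1$, and H\"older's inequality gives $\sum_jz_{kj}\le m^{1/(L+1)}\le2$. The last claim holds because $\sum_jz_{kj}=Z_k/G_k^L$ and $G_k\ge1$.

(b) The $(L+1)$-norm of a vector is at most its $L$-norm, so $G_k^L\le1+Z_k$. Hence $\sum_jz_{kj}\ge Z_k/(1+Z_k)\ge\frac12\min\{1,Z_k\}$. Items with $r_{kj}<1/e$ contribute at most $\varepsilon$ to this sum. For any other item, $1+w_{kj}/\tau\ge e$, and so $w_{kj}\ge(\tau+w_{kj})/2$. This gives $x^\tau_{kj}w_{kj}\ge z_{kj}\cdot e^2\tau r_{kj}/2\ge\tau z_{kj}$.

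(c) Let $y=y^A$, $Y_k=Y_k(y)$, and $\Delta=\lambda^{-k}-\lambda^A$. From \eqref{eq:foc}, $\beta_{kj}\le1/L$, and $f_{kj}(A)\le f_{kj}(N)$ we get
\[
r_{kj}^L\ge e^{L\alpha_k-1}\,y_{kj}\,e^{-L\Delta_j}\ge e^{L\alpha_k-1}\,y_{kj}(1-L\Delta_j).
\]
Since $y_{kj}\le1$, we have $y_{kj}L\Delta_j\le(y_{kj}+L^2\Delta_j^2)/2$. Summing over $j$ yields $Z_k\ge\frac1{2e}e^{L\alpha_k}(Y_k-L^2\|\Delta\|^2)$. The claim follows because $2e<6$ and $Z_k\ge0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:load}]
For distinct bidders $t$ and $k$, say that $t$ \emph{watches} $k$ if
\[
\|\lambda^{-t}-\lambda^{N-t-k}\|\ge\|\lambda^{-k}-\lambda^{N-t-k}\| .
\]
In every pair, at least one bidder watches the other.

Suppose $t$ watches $k$. Let $y=y^{N-t}$, and let $\alpha_k$ be given by Lemma~\ref{lem:foc} for $A=N-t$. We claim that
\begin{equation}\label{eq:G}
G_k^L\ge e^{L\alpha_k}/16 .
\end{equation}
This is clear if $\alpha_k=0$. Otherwise $Y_k(y)=1+\pi^{N-t}_k(y)/L^3$. So \eqref{eq:stable}, applied to the removal of $k$ from $N-t$, gives $L^2\|\lambda^{-t}-\lambda^{N-t-k}\|^2\le Y_k(y)/16$. As $t$ watches $k$, the triangle inequality yields $L^2\|\lambda^{-t}-\lambda^{-k}\|^2\le Y_k(y)/4$. Now Lemma~\ref{lem:menu}(c) and $Y_k(y)\ge1$ give $Z_k\ge e^{L\alpha_k}/8$. Then \eqref{eq:G} follows from Lemma~\ref{lem:menu}(a).

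Fix an item $j$. For $b=0,1,2,\dots$ let $N_b=\{k: b/L\le\lambda^{-k}_j<(b+1)/L\}$. Call an ordered pair $(t,k)$ of distinct bidders in $N_b$ \emph{good} if $t$ watches $k$ and $f_{kj}(N)-f_{kj}(N-t)\le1/L$. For a good pair, \eqref{eq:G} gives
\begin{align*}
z_{kj}&\le16\exp\bigl(L(f_{kj}(N)-2-\lambda^{-k}_j-\alpha_k)\bigr)\\
&\le16e^2\exp\bigl(L(f_{kj}(N-t)-2-\lambda^{-t}_j-\alpha_k)\bigr).
\end{align*}
Since also $z_{kj}\le1$ and $\beta_{kj}\ge0$, equation \eqref{eq:foc} shows that $z_{kj}\le128\,y^{N-t}_{kj}$. Hence, for every $t\in N_b$,
\begin{equation}\label{eq:seen}
\sum_{k:\,(t,k)\text{ good}}z_{kj}\le128\,C\lambda^{-t}_j\le2^{14}L^4(b+1).
\end{equation}

Let $\zeta_b=\sum_{k\in N_b}z_{kj}$, and give the pair $(t,k)$ the weight $z_{tj}z_{kj}$. The pairs in $N_b$ in which $t$ watches $k$ have total weight at least $(\zeta_b^2-\zeta_b)/2$. By Lemma~\ref{lem:shares}(a) and (b), for each $k$ at most $L^2$ bidders $t$ have $f_{kj}(N)-f_{kj}(N-t)>1/L$. Such pairs have total weight at most $L^2\zeta_b$. Together with \eqref{eq:seen},
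\[
\frac{\zeta_b^2-\zeta_b}2-L^2\zeta_b\le\sum_{(t,k)\text{ good}}z_{tj}z_{kj}\le2^{14}L^4(b+1)\,\zeta_b .
\]
So $\zeta_b\le1+2L^2+2^{15}L^4(b+1)\le2^{16}L^4(b+1)$. Finally, $(1-e^{-1/L})^{-2}\le(L+1)^2\le2L^2$, and therefore
\[
\sum_kx^\tau_{kj}\le\sum_{b\ge0}e^{-b/L}\zeta_b\le\frac{2^{16}L^4}{(1-e^{-1/L})^2}\le2^{17}L^6 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:welfare}]
We compare the shadow markets with the market on all bidders. Let $y=y^N$, and write
\[
Y_k=Y_k(y),\qquad Y=\sum_kY_k,\qquad D_k=L^2\|\lambda^{-k}-\lambda^N\|^2,\qquad S=\sum_{k\text{ regular}}\min\{1,Z_k\}.
\]
By \eqref{eq:sum}, $\sum_kD_k\le Y/16+1$.

We first bound $Y$ in terms of $S$. Lemma~\ref{lem:foc} gives $Y_k\le1+\pi^N_k(y)/L^3$. With Lemma~\ref{lem:shares}, this implies $\sum_k\min\{1,Y_k\}\ge Y-Y/L^2\ge0.99\,Y$. Lemma~\ref{lem:menu}(c) gives $6\min\{1,Z_k\}\ge\min\{1,Y_k\}-D_k$. We sum over all bidders and recall that at most two are exceptional. This yields $6(S+2)\ge0.99\,Y-Y/16-1$, and so
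\[
Y\le7S+15 .
\]

Now consider a pair $(k,j)$ of the matching. It has $f_{kj}(N)\ge\ln65>4$. If $\lambda^{-k}_j\le2$, then $Z_k\ge1$, and there are at most $S$ such pairs. Otherwise $\lambda^N_j>1$ or $D_k>L^2$. At most $Y/C$ items satisfy the first condition, and at most $(Y/16+1)/L^2$ bidders satisfy the second. As $L\ge10$,
\[
\nu\le S+\frac Y{1000}+\frac1{100}\le1.01\,S+0.03 .
\]
Since $\nu\ge1$, we get $S\ge\nu/2$. By Lemma~\ref{lem:menu}(b), the regular bidders receive value at least $\tau(\nu/4-n\varepsilon)\ge\tau\nu/5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $V=0$, then $x=0$ and $OPT=0$. So assume $V>0$.

We first check that $x$ is a fractional matching. By Lemma~\ref{lem:menu}(a), each row sums to at most $1/4+2L/\Gamma\le1$. Consider a column. Only exceptional bidders have $x^0_k\ne0$, so the posted prices contribute at most $1/2$. The scales of the exceptional bidders contribute at most $2L/\Gamma$. All scales of regular bidders lie in $[V/(512n),V]$. There are at most $L$ of them, and they are admissible. By Lemma~\ref{lem:load}, they contribute at most $2^{17}L^7/\Gamma=1/4$. So the column sums to at most $1$, and the mechanism is truthful by Lemma~\ref{lem:round}.

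Let $W$ be its expected welfare. Consider a matching $\mu$ of regular bidders in which all values are at least $V/(2n)$, and let $w(\mu)$ be its total value. Assign each pair $(k,j)\in\mu$ to the power of two $\tau$ with $64\tau\le w_{kj}<128\tau$. This scale lies in $[V/(256n),V/2]$. So it is admissible, and it belongs to $T_i$ for every regular bidder $i$. Applying Lemma~\ref{lem:welfare} to each scale gives
\begin{equation}\label{eq:matching}
W\ge\frac{w(\mu)}{640\,\Gamma}.
\end{equation}

If $k^*$ is regular, then \eqref{eq:matching} for the single pair $(k^*,j^*)$ gives $W\ge V/(640\,\Gamma)$. If $k^*$ is exceptional, then she accepts the posted price and $W\ge V/4$. Now take an optimal matching. Deleting the exceptional bidders and all pairs of value below $V/(2n)$ loses at most $2V+V/2$. Applying \eqref{eq:matching} to the rest gives $OPT\le3.5\cdot640\,\Gamma\,W=O(L^7)\,W$.
\end{proof}

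\section{Combinatorial Auctions}\label{sec:lower}

We say that a bidder \emph{wants bundles of size at most $d$} if $v_k(S,s)=\max\{v_k(B,s):B\subseteq S,\ |B|\le d\}$ for all $S$ and $s$. Unit-demand bidders have $d=1$.

\begin{theorem}\label{thm:lower}
Suppose bidders want bundles of size at most three, and their private valuations are SOS for every bundle. Then every truthful mechanism has approximation ratio $\Omega(\min\{n,m\}^{1/10})$. This holds when each signal consists of one bit per item.
\end{theorem}

Informally, to divert a unit-demand bidder to an item far down her list, a signal has to make many other items expensive. This is why moderate quotas suffice in Section~\ref{sec:relax}. With bundles of three, a signal that affects about $g$ items can steer a bidder to any of $g^2$ targets.

\begin{proof}
Suppose a truthful mechanism is a $\rho$-approximation for an integer $\rho\ge1$. Let
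\[
K=33\rho,\qquad R=16\rho K,\qquad g=32\rho K^2R,\qquad H=2gK^2R=\frac{g^2}{16\rho}.
\]
We derive a contradiction with $K+3g^2-1$ bidders and $4g^2$ items. Both numbers are $O(\rho^{10})$. The theorem follows by adding bidders and items of no value.

There are $g^2$ \emph{targets} and $3g^2$ \emph{selectors}. Each target is a pair of one of $g$ row labels and one of $g$ column labels. A signal is a set of selectors, and signals are ordered by inclusion. A selector is \emph{listed} if it belongs to some signal. We use three kinds of bidders.
\begin{itemize}
\item A \emph{seeker} has the empty signal. She has value $1$ if she receives a specified bundle of two selectors and one target.
\item A \emph{blocker} has the empty signal. She has value $2$ if she receives a listed selector.
\item A \emph{switcher} has an arbitrary signal. She \emph{owns} some selectors, each of which carries a row label or a column label. She has value $2$ if she receives some target $(a,b)$ together with two selectors that she owns and that are labeled $a$ and $b$.
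\end{itemize}
In all other cases the value is $0$. Only the blockers' values depend on signals. For a fixed bundle $S$, a blocker's value is $2\max_i\mathbf 1[S\cap s_i\ne\emptyset]$, which is SOS.

This family of profiles is closed under renaming bidders and selectors. We may rename both uniformly at random, run the mechanism, and undo the renaming. This preserves truthfulness and the ratio. So we assume that the mechanism is invariant under renaming.

\emph{The random profile.} There are $K$ switchers, $g^2-1$ seekers, and $2g^2$ blockers. All selectors introduced below are distinct. Their number is at most $H+2K+2g^2\le3g^2$.

For each ordered pair $(t,k)$ of distinct switchers and each of the $2g$ labels $\ell$, draw $c_{tk\ell}$ independently and uniformly from $\{0,\dots,R-1\}$. Create $c_{tk\ell}$ selectors with label $\ell$ that are owned by $k$ and belong to $s_t$. Signals contain nothing else, so at most $H$ selectors are listed. Independently, draw a uniform target $(a^*,b^*)$. Each switcher $k$ also owns two unlisted selectors, labeled $a^*$ and $b^*$. Let $B_k$ consist of these two selectors and the target $(a^*,b^*)$. Finally, each seeker wants an independent uniform target and two selectors that nobody owns.

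Fix a switcher $t$ and the reports of all others. We compare three types of $t$: the switcher type just drawn, a seeker for $B_t$, and a blocker. Let $X_{\rm sw},X_{\rm se},X_{\rm bl}$ be the random bundles that these types receive, and let $p_{\rm sw},p_{\rm se},p_{\rm bl}$ be their expected payments. Let $F=\bigcup_{i\ne t}s_i$. Define the following probabilities over the mechanism's coins:
\[
\xi_t=\Pr[B_t\subseteq X_{\rm sw}],\quad \delta_t=\Pr[X_{\rm sw}\cap F\ne\emptyset],\quad \sigma_t=\Pr[B_t\subseteq X_{\rm se}],\quad \gamma_t=\Pr[X_{\rm bl}\cap F\ne\emptyset].
\]

\emph{Incentives.} All selectors that $t$ owns lie in $F$, except for the two in $B_t$. So the switcher's expected value is at most $2\xi_t+2\delta_t$. The switcher does not gain by posing as the seeker, nor the seeker as the blocker, nor the blocker as the switcher. Hence
\[
2\xi_t+2\delta_t-p_{\rm sw}\ge2\sigma_t-p_{\rm se},\qquad \sigma_t-p_{\rm se}\ge-p_{\rm bl},\qquad 2\gamma_t-p_{\rm bl}\ge2\delta_t-p_{\rm sw}.
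\]
Adding these inequalities gives
\begin{equation}\label{eq:cycle}
\xi_t\ge\sigma_t/2-\gamma_t .
\end{equation}

\emph{The blocker.} If $t$ is a blocker, then $2g^2+1$ identical blockers compete for at most $H$ listed selectors. By invariance, $\gamma_t\le H/(2g^2)=1/(32\rho)$.

\emph{The seeker.} If $t$ is a seeker, her signal is empty. Up to renaming of selectors, the profile is then determined by
\begin{enumerate}
\item[(i)] the targets of the $g^2$ seekers, where $t$'s target is $(a^*,b^*)$;
\item[(ii)] the numbers $c_{ik\ell}$ with $i\ne t$;
\item[(iii)] for each switcher $k\ne t$ and each label $\ell$, the number $c_{tk\ell}+\mathbf 1[\ell\in\{a^*,b^*\}]$ of unlisted selectors with label $\ell$ that $k$ owns.
\end{enumerate}
By invariance, $\sigma_t$ is a function of these data. Consider the modified distribution in which the indicators in (iii) are dropped. Given (i) and (ii), this shifts $2(K-1)$ independent uniform variables by one. So the total variation distance between the two distributions is at most $2K/R=1/(8\rho)$.

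In the modified distribution the seekers' targets are uniform, independent of each other, and independent of (ii) and (iii). In expectation at least $g^2/2$ distinct targets are wanted by seekers, and one seeker per wanted target can be served. So the mechanism's expected welfare is at least $g^2/(2\rho)$. Blockers and switchers contribute at most $2H+2K\le4H=g^2/(4\rho)$. The $g^2$ seekers are exchangeable, so each of them is served with probability at least $1/(4\rho)$. Returning to the original distribution, we get $\Ex[\sigma_t]\ge1/(8\rho)$.

By \eqref{eq:cycle}, every switcher has $\Ex[\xi_t]\ge1/(16\rho)-1/(32\rho)=1/(32\rho)$. So $\sum_t\Ex[\xi_t]\ge33/32$. But all $\xi_t$ refer to the same profile, and all bundles $B_t$ contain the target $(a^*,b^*)$. Hence $\sum_t\xi_t\le1$, a contradiction.
\end{proof}

\section{Extensions}

Theorem~\ref{thm:main} carries over to two further problems in which a bidder uses one resource at a time. In the \emph{generalized assignment problem} there are $m$ resources of capacity $1$, and each bidder is assigned to at most one of them. On resource $j$, bidder $k$ has a public size in $(0,1]$ and a private SOS value $v_{kj}$. In a \emph{multi-unit auction} there are $m$ identical units. A bidder's value is nondecreasing in the number of units she receives, it is $0$ for no units, and for each number it is a private SOS function.

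\begin{corollary}
Both problems admit a truthful $O(\log^8(nm))$-approximation.
\end{corollary}
\begin{proof}
Let $\bar r=\lceil\log_2n\rceil$, and draw $r$ uniformly from $\{0,\dots,\bar r\}$. Split each resource into $2^r$ slots of size $2^{-r}$. A bidder values a slot of resource $j$ at $v_{kj}$ if she fits into it, and at $0$ otherwise. Sell the slots by Theorem~\ref{thm:main}, and leave a winner unassigned if she does not fit. This mechanism is truthful and feasible.

Take an optimal solution. Class $r<\bar r$ consists of the assigned bidders whose size lies in $(2^{-r-1},2^{-r}]$, and class $\bar r$ consists of the remaining ones. Each resource holds at most $2^{r+1}$ bidders of class $r$. So at least half of the value of class $r$ fits into the slots for $r$. The reduction thus loses a factor of at most $2(\bar r+1)$.

For a multi-unit auction, view the units as one resource and a slot as a bundle of $\lfloor m2^{-r}\rfloor$ units. A bidder's size is the fraction of the units that she receives in the optimal solution. By monotonicity, the same argument applies.
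\end{proof}

\section{Discussion}

We have shown that private SOS valuations admit a polylogarithmic approximation when bidders choose among distinct items, and that they force a polynomial loss once bidders want bundles of three. The positive result comes from a relaxation that bounds the externalities of signals and turns them into quotas.

The exact ratio for unit-demand bidders remains open. We have not tried to optimize the exponent in Theorem~\ref{thm:main}, and we know of no super-constant lower bound. Our mechanism is truthful in expectation, and we do not know whether a universally truthful mechanism can match it.

Two further questions concern the boundary between our results. Bundles of size two are covered by neither theorem, and the same is true of valuations that are submodular over items. Also, Theorem~\ref{thm:lower} uses multi-dimensional signals. It would be interesting to know whether the polynomial loss persists when every signal is a single number.

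\end{document}
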